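\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Sharp growth conditions for the global solvability of\\ quadratic mean-field BSDEs}
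\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We determine how fast the generator of a one-dimensional quadratic mean-field backward stochastic differential equation (BSDE) may grow in the law of $Z$ if every bounded terminal value is to give a global solution. First, we prove local existence and uniqueness for generators that are quadratic in both $Z$ and its law, with no smallness condition. Second, let the generator be bounded below by $\frac\kappa2|Z|^2$, up to lower order terms and a mean-field term of size $h(\|Z_t\|_{L^2})$. We prove global solvability when $\int^\infty\frac{dr}{rh(r)}=\infty$ for $\kappa<0$, when $\int^\infty\frac{r\,dr}{h(r)^2}=\infty$ for $\kappa=0$, and when $\lim_{r\to\infty}h(r)/r^2<\kappa/4$ for $\kappa>0$. Finally, we show that each condition is necessary, even for deterministic generators that depend on the law only through $\E[Z_t]$.

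\medskip
\noindent{\bf Key words:} Backward stochastic differential equation, mean-field, quadratic growth, Osgood condition, blow-up.

\medskip
\noindent{\bf AMS subject classifications.} 60H10, 60H30

\section{Introduction}

Mean-field BSDEs go back to Buckdahn, Djehiche, Li, and Peng \cite{BDLP} and Buckdahn, Li, and Peng \cite{BLP}. With a Lipschitz generator they are solvable on any time interval. With a quadratic generator, the dependence on the law of $Z$ becomes an obstacle to continuing a local solution. Our aim is to find exactly when this obstacle can be overcome.

Fix $T>0$ and a $d$-dimensional Brownian motion $W$ with augmented natural filtration $(\cF_t)$. The equation is
\begin{equation}\label{MF}
Y_t=\eta+\int_t^Tg(s,Y_s,Z_s,\PP_{Y_s},\PP_{Z_s})\,ds-\int_t^TZ_s\,dW_s,\qquad t\in[0,T],
\end{equation}
where $Y$ is real-valued, the terminal value $\eta$ is bounded, and $\PP_\xi$ is the law of $\xi$.

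Without the laws, the Lipschitz case is due to Pardoux and Peng \cite{PP}. The scalar quadratic case is globally solvable by Kobylanski \cite{Kob} and Briand and Hu \cite{BH}. Quadratic systems need not be, as Frei and dos Reis \cite{FdR} showed. Hu and Tang \cite{HT} and Fan, Hu, and Tang \cite{FHT} solved diagonally quadratic systems under structural conditions.

For the mean-field equation, Hibon, Hu, and Tang \cite{HHT} obtained global solutions for generators bounded in $\E[Z]$. The work closest to ours is that of Hao, Hu, Tang, and Wen \cite{HHTW}. They construct a local solution when $g$ is subquadratic in $\PP_Z$, and they obtain a global solution in four cases:
\begin{enumerate}[(i)]
\item $g$ is bounded in $\PP_Z$;
\item $g$ is strictly quadratic in $Z$ and subquadratic in $\PP_Z$;
\item $g$ is subquadratic in $\PP_Z$ with a small coefficient;
\item $g=g_1(t,Z)+g_2(t,\PP_Z)$.
\end{enumerate}
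Several extensions have followed. Tang and Yang \cite{TY} treat systems with logarithmic growth in the off-diagonal rows of $Z$, their global theorem still requiring boundedness in $\E[Z]$. Jiang, Li, and Shen treat equations with jumps \cite{JLS1}, and interactively quadratic systems under Lyapunov, one-sided or additive conditions \cite{JLS2}. Zhang \cite{Zh} allows the terms $\E[Z]^\top Z$ and $|\E[Z]|^2$ in place of $|Z|^2$, under conditions on Malliavin derivatives. All these conditions are sufficient ones. To our knowledge no necessary condition was known, and it was not settled whether the local solution of \cite{HHTW} can blow up when $g$ grows linearly in $Y$ and its law.

We give a necessary and sufficient condition. Write $\|\mu\|$ for the square root of the second moment of the law $\mu$ of $Z$. Suppose that, up to terms of linear growth in $Y$ and its law,
\[
\tfrac\kappa2|z|^2-h(\|\mu\|)\le g\le\tfrac\gamma2|z|^2+h(\|\mu\|).
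\]
Our main result, Theorem \ref{main}, says that all equations of this class are globally solvable if and only if $h$ satisfies the condition in the following table.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c}
 &\text{condition}&\text{holds for }h(r)=&\text{fails for }h(r)=\\ \hline
\kappa<0&\int^\infty\frac{dr}{r\,h(r)}=\infty&\log r\,\log\log r&(\log r)^{1+\eps}\\
\kappa=0&\int^\infty\frac{r\,dr}{h(r)^2}=\infty&r\sqrt{\log r}&r(\log r)^{1/2+\eps}\\
\kappa>0&\lim_{r\to\infty}\frac{h(r)}{r^2}<\frac\kappa4&cr^2,\ c<\kappa/4&\kappa r^2/4
\end{array}
\]
The first line improves case (i), and the third improves case (ii). The second covers, for example, generators that are nonnegative in $Z$ and Lipschitz in its law. Cases (iii) and (iv) are extended in Propositions \ref{small} and \ref{shift}.

The proof has three parts. Firstly, we build a local theory for generators that are fully quadratic in $\PP_Z$. We follow the scheme of \cite{HT,HHTW}, which combines frozen arguments with the Girsanov transform. The change is that we contract in the $L^2$ norm of $Z$, which is small on short intervals although the BMO norm need not be. Secondly, we show that $\E\int|Z|^2ds$ is at most exponential, quadratic or linear in $\int h(\|Z_s\|_{L^2})ds$, according to the sign of $\kappa$, and we conclude by an Osgood or Gronwall argument. Logarithmic scales like those in the table have appeared for pathwise dependence on $Z$ in \cite{TY} and in Bahlali et al.\ \cite{BKKM}. Thirdly, we construct solutions that blow up from a time-inhomogeneous Ornstein--Uhlenbeck process. These show in particular that a generator as simple as $a_t|Z_t|^2+b_t\E[Z_t]$, with bounded $a$ and $b$, may have no bounded solution.

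Section \ref{S2} collects the tools. Section \ref{S3} contains the local and global existence results, Section \ref{S4} the counterexamples, and Section \ref{S5} some comments on their scope.

\section{Preliminaries}\label{S2}

We write $\|\xi\|_p$ for the norm of $L^p(\Omega)$, $\E_\tau$ for $\E[\,\cdot\,|\cF_\tau]$, and $\cW_2$ for the $2$-Wasserstein distance on $\mathcal P_2(\R^n)$. We put $\|\mu\|=\cW_2(\mu,\delta_0)$, so that $\|\PP_\xi\|=\|\xi\|_2$. On an interval $[a,b]$, the space $\cS^\infty$ consists of the bounded continuous adapted processes, with the essential supremum norm. The space $\cH^2$ consists of the progressive processes with $\|Z\|_{\cH^2}^2=\E\int_a^b|Z_s|^2ds<\infty$. Taking the supremum over stopping times in $[a,b]$, we set
\[
\|Z\|_{\BMO}^2=\sup_\tau\Big\|\E_\tau\int_\tau^b|Z_s|^2ds\Big\|_\infty .
\]
A {\it bounded solution} is a solution in $\cS^\infty\times\cH^2$.

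We use two known results.

\begin{lemma}[{\cite[Proposition 3 and Corollary 4]{BH}}]\label{exist}
Let $\xi\in L^\infty(\cF_b)$. Let $f(t,z)$ be progressive and continuous in $z$, with $|f(t,z)|\le\vartheta_t+\frac\lambda2|z|^2$ and $\int_a^b\vartheta_s\,ds$ bounded. Then the BSDE on $[a,b]$ with terminal value $\xi$ and generator $f$ has a bounded solution.
\end{lemma}

\begin{lemma}[{\cite[Chapters 2 and 3]{Kaz}}]\label{kaz}
If $\|\Lambda\|_{\BMO}\le R$, then the stochastic exponential of $\int\Lambda\,dW$ is the density process of a probability $\QQ\sim\PP$. Moreover, $\E^\QQ_\tau\int_\tau^b|V_s|^2ds\le C_R\|V\|_{\BMO}^2$ for all $V$ and $\tau$, where $C_R$ depends only on $R$.
\end{lemma}

The next estimate is also standard.

\begin{lemma}\label{apriori}
Let $(Y,Z)\in\cS^\infty\times\cH^2$ satisfy $dY=-F\,dt+Z\,dW$ on $[a,b]$. Suppose that $\sgn(Y)F\le\vartheta+\frac\lambda2|Z|^2$, where $\lambda>0$, $\vartheta\ge0$ and $\Theta:=\|\int_a^b\vartheta_s\,ds\|_\infty<\infty$. Then
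\[
\|Y\|_{\cS^\infty}\le\|Y_b\|_\infty+\Theta,\qquad
\|Z\|_{\BMO}^2\le2(\lambda^{-2}+\lambda^{-1}\Theta)\exp\big(\lambda\|Y\|_{\cS^\infty}\big).
\]
\end{lemma}

\begin{proof}
By the It\^o--Tanaka formula, $\exp\big(\lambda|Y_t|+\lambda\int_a^t\vartheta_s\,ds\big)$ is a bounded submartingale. This gives the first bound. The function $\Phi(y)=\lambda^{-2}(e^{\lambda|y|}-\lambda|y|-1)$ satisfies $\Phi''-\lambda|\Phi'|=1$. Hence It\^o's formula gives
\[
\tfrac12\E_\tau\int_\tau^b|Z_s|^2ds\le\E_\tau\Big[\Phi(Y_b)+\int_\tau^b|\Phi'(Y_s)|\vartheta_s\,ds\Big],
\]
and the second bound follows.
\end{proof}

\begin{definition}
A function $h:[0,\infty)\to(0,\infty)$ is {\it admissible} if it is nondecreasing, constant on $[0,1]$, and $h(r)/r^2$ is nonincreasing. We put $c_h=\lim_{r\to\infty}h(r)/r^2$ and $q(r)=r^2/h(r)$.
\end{definition}

Only large values of $r$ matter. Each function in the table becomes admissible when $r$ is replaced by $r\vee R$ with $R$ large. For admissible $h$, all $r,r'\ge0$ and all $R>0$, we have
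\begin{equation}\label{hprop}
c_hr^2\le h(r)\le h(R)\Big(1+\frac{r^2}{R^2}\Big),\qquad |h(r)-h(r')|\le h(1)\,|r^2-r'^2|.
\end{equation}
For the last inequality it suffices to take $1\le r'\le r$, and then $h(r)-h(r')\le h(r')(r^2/r'^2-1)$.

\begin{lemma}\label{osgood}
Let $h$ be admissible, and let $u\ge0$ be square integrable on $[t,T]$ for every $t\in(t_*,T]$. Put $A(t)=\int_t^Tu_s^2\,ds$ and $H(t)=\int_t^Th(u_s)\,ds$. Then $H$ is bounded on $(t_*,T]$ in each of the following cases, where $C>0$ is a constant:
\begin{enumerate}[\rm(a)]
\item $A\le e^{C(1+H)}$ and $\int_1^\infty\frac{dr}{rh(r)}=\infty$;
\item $A\le C(1+H)^2$ and $\int_1^\infty\frac{r\,dr}{h(r)^2}=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $H$ is unbounded. Choose $t_k$ with $H(t_k)=2^k$ for $k\ge0$, and put $\ell_k=t_k-t_{k+1}$. Then $\sum_k\ell_k\le T$. Integrating \eqref{hprop} over $[t_{k+1},t_k]$ gives
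\begin{equation}\label{step}
\ell_k\ge\frac{2^k}{h(R)}-\frac{A(t_{k+1})}{R^2}\qquad\text{for every }R>0.
\end{equation}

(a) Take $R=R_k:=\exp(3C2^k)$. Then $A(t_{k+1})\le R_k$, so
\[
\ell_k+\frac1{R_k}\ge\frac{2^k}{h(R_k)}\ge\frac1{3C}\int_{R_k}^{R_{k+1}}\frac{dr}{rh(r)}.
\]
Summation over $k$ gives a contradiction.

(b) The function $q$ is continuous and nondecreasing, with $q(0)=0$. It is unbounded, because $\int_1^\infty q(r)^2r^{-3}dr=\infty$. Choose $R_k$ with $q(R_k)=18C2^k$, so that $R_k\uparrow\infty$. Since $A(t_{k+1})\le9C4^k$, inequality \eqref{step} gives $\ell_k\ge9C4^k/R_k^2$. Hence
\[
\int_{R_k}^{R_{k+1}}\frac{q(r)^2}{r^3}\,dr\le\frac{(36C2^k)^2}{2R_k^2}\le72C\ell_k ,
\]
and summation again gives a contradiction.
\end{proof}

\section{Existence and Uniqueness}\label{S3}

Throughout, $g(\omega,t,y,z,\nu,\mu)$ is real-valued and progressive for each $(y,z,\nu,\mu)\in\R\times\R^d\times\mathcal P_2(\R)\times\mathcal P_2(\R^d)$. Inequalities involving $g$ are meant $d\PP\times dt$-a.e., for all values of the other variables.

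\subsection{Local solution}

\begin{assumption}\label{A1}
There are a progressive process $\theta\ge0$, a nondecreasing function $\phi$, and $\alpha\in[0,1)$ such that:
\begin{enumerate}[(i)]
\item $|g(t,0,0,\delta_0,\delta_0)|\le\theta_t$, and $K:=\|\eta\|_\infty+\|\int_0^T\theta_t\,dt\|_\infty<\infty$;
\item whenever $|y|,|\bar y|,\|\nu\|,\|\bar\nu\|\le M$,
\begin{align*}
|g(t,y,z,\nu,\mu)&-g(t,\bar y,\bar z,\bar\nu,\bar\mu)|\\
\le{}&\phi(M)\big(1+|z|^{1+\alpha}+|\bar z|^{1+\alpha}+\|\mu\|^2+\|\bar\mu\|^2\big)\big(|y-\bar y|+\cW_2(\nu,\bar\nu)\big)\\
&+\phi(M)\big(1+|z|+|\bar z|+\|\mu\|+\|\bar\mu\|\big)\big(|z-\bar z|+\cW_2(\mu,\bar\mu)\big).
\end{align*}
\end{enumerate}
\end{assumption}

\begin{remark}
This is weaker than \cite[Assumption 1]{HHTW}, where the Lipschitz constant in $\mu$ must be sublinear. It allows the terms $\E|Z_t|^2$ and $Z_t\cdot\E[Z_t]$ with arbitrary bounded random coefficients. It implies
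\begin{equation}\label{growth}
|g(t,y,z,\nu,\mu)|\le\theta_t+C_M(1+|z|^2+\|\mu\|^2)\qquad\text{if }|y|,\|\nu\|\le M.
\end{equation}
By Lemma \ref{apriori}, every bounded solution therefore has $\|Z\|_{\BMO}<\infty$. So our solution class is that of \cite{HHTW}.
\end{remark}

\begin{proposition}\label{local}
Let Assumption \ref{A1} hold. Let $b\in(0,T]$, $\xi\in L^\infty(\cF_b)$ and $M\ge\|\xi\|_\infty+K+1$. There exist $\rho>0$ and $\eps_0\in(0,b]$ such that, for each $\eps\in(0,\eps_0]$, the equation on $[b-\eps,b]$ with generator $g$ and terminal value $\xi$ has exactly one solution in
\[
\mathcal B=\big\{(Y,Z):\ \|Y\|_{\cS^\infty}\le M,\ \|Z\|_{\cH^2}\le\rho\big\}.
\]
\end{proposition}

\begin{proof}
Let $\rho\le1$ and $\eps^{(1-\alpha)/2}\le\rho^2$, so that also $\sqrt\eps\le\rho^2$. Norms are taken over $[b-\eps,b]$. The constants $C$ depend only on $M,K,\phi,\alpha$.

{\it Step 1. The frozen equation.} For $(U,V)\in\mathcal B$, put $f(t,z)=g(t,U_t,z,\PP_{U_t},\PP_{V_t})$. By \eqref{growth}, Lemmas \ref{exist} and \ref{apriori} apply with $\lambda=2C_M$ and $\vartheta_t=\theta_t+C_M(1+\|V_t\|_2^2)$. If $2C_M\rho^2\le1$, then $\Theta\le K+1$. Hence the BSDE with data $(\xi,f)$ has a bounded solution, and every bounded solution satisfies
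\begin{equation}\label{frozen}
\|Y\|_{\cS^\infty}\le M,\qquad\|Z\|_{\BMO}\le C.
\end{equation}

{\it Step 2. Stability.} Let $(Y,Z)$ and $(\bar Y,\bar Z)$ be such solutions for $(U,V)$ and $(\bar U,\bar V)$ in $\mathcal B$. Denote differences by $\Delta$, and set
\[
N=\rho\|\Delta U\|_{\cS^\infty}+\|\Delta V\|_{\cH^2}.
\]
By Assumption \ref{A1}(ii), $f(t,Z_t)-\bar f(t,\bar Z_t)=\Lambda_t\cdot\Delta Z_t+J_t$, where
\begin{align*}
|\Lambda_t|&\le C\big(1+|Z_t|+|\bar Z_t|+\|V_t\|_2\big),\\
|J_t|&\le C\big(1+|\bar Z_t|^{1+\alpha}+\|V_t\|_2^2+\|\bar V_t\|_2^2\big)\|\Delta U\|_{\cS^\infty}
+C\big(1+|\bar Z_t|+\|V_t\|_2+\|\bar V_t\|_2\big)\|\Delta V_t\|_2 .
\end{align*}
The function $t\mapsto\|V_t\|_2$ is deterministic, so \eqref{frozen} gives $\|\Lambda\|_{\BMO}\le C$. Let $\QQ$ be the measure of Lemma \ref{kaz}. By that lemma and H\"older's inequality,
\[
\E_t^\QQ\int_t^b|\bar Z_s|^2ds\le C,\qquad \E_t^\QQ\int_t^b|\bar Z_s|^{1+\alpha}ds\le C\eps^{(1-\alpha)/2}\le C\rho^2,
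\]
and the same bounds hold under $\PP$. The Cauchy--Schwarz inequality now yields
\[
\E_t^\QQ\int_t^b|J_s|\,ds\le CN,\qquad
\E\int_{b-\eps}^b|J_s|\,ds\le C\big(\rho+\|\bar Z\|_{\cH^2}\big)N .
\]
Girsanov's theorem gives $\Delta Y_t=\E_t^\QQ\int_t^bJ_s\,ds$. Hence
\begin{equation}\label{dY}
\|\Delta Y\|_{\cS^\infty}\le CN .
\end{equation}
Next, It\^o's formula for $|\Delta Y|^2$ under $\PP$ gives
\[
\|\Delta Z\|_{\cH^2}^2\le2\|\Delta Y\|_{\cS^\infty}\Big(\|\Lambda\|_{\cH^2}\|\Delta Z\|_{\cH^2}+\E\int_{b-\eps}^b|J_s|\,ds\Big).
\]
Therefore
\begin{equation}\label{dZ}
\|\Delta Z\|_{\cH^2}^2\le CN\big(\rho+\|Z\|_{\cH^2}+\|\bar Z\|_{\cH^2}\big)\big(\|\Delta Z\|_{\cH^2}+N\big).
\end{equation}
The case $N=0$ shows that $\Gamma(U,V):=(Y,Z)$ is well defined.

{\it Step 3. Invariance.} Let $(Y^0,Z^0)$ be a bounded solution on $[0,b]$ with terminal value $\xi$ and generator $g(t,0,z,\delta_0,\delta_0)$. Its restriction to $[b-\eps,b]$ is $\Gamma(0,0)$. Once $\rho$ is fixed, we choose $\eps_0$ with $\eps_0^{(1-\alpha)/2}\le\rho^2$ and $\E\int_{b-\eps_0}^b|Z_s^0|^2ds\le\rho^2/4$.

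Apply \eqref{dZ} with $(\bar U,\bar V)=(0,0)$, for which $N\le(M+1)\rho$. The number $x=\|Z-Z^0\|_{\cH^2}$ then satisfies $x^2\le C\rho(\rho+x)^2$. If $C\rho\le1/9$, this gives $x\le\rho/2$. Together with \eqref{frozen}, it shows that $\Gamma$ maps $\mathcal B$ into itself.

{\it Step 4. Contraction.} Now \eqref{dZ} gives $\|\Delta Z\|_{\cH^2}^2\le C\rho N(\|\Delta Z\|_{\cH^2}+N)$. With \eqref{dY}, we obtain
\[
\rho\|\Delta Y\|_{\cS^\infty}+\|\Delta Z\|_{\cH^2}\le C\sqrt\rho\,N .
\]
The smallness conditions on $\rho$ do not involve $\eps$. For small $\rho$, the map $\Gamma$ is thus a contraction of the closed set $\mathcal B\subset\cS^\infty\times\cH^2$.
\end{proof}

\begin{theorem}\label{alt}
Under Assumption \ref{A1}, equation \eqref{MF} has at most one bounded solution on any interval $[t,T]$. Either it has a bounded solution on $[0,T]$, or there are $t_*\in[0,T)$ and a pair $(Y,Z)$ on $(t_*,T]$ which is a bounded solution on $[t,T]$ for each $t>t_*$ and satisfies
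\[
\|Y\|_{\cS^\infty(t,T)}+\|Z\|_{\cH^2(t,T)}\to\infty\qquad\text{as }t\downarrow t_* .
\]
\end{theorem}

\begin{proof}
Given two bounded solutions on $[t,T]$, let $b$ be the smallest time such that they agree on $[b,T]$. Suppose that $b>t$. Apply Proposition \ref{local} with $\xi=Y_b$ and with $M$ bounding both solutions. For small $\eps$ both lie in $\mathcal B$, so they agree on $[b-\eps,b]$. This is a contradiction.

Let $t_*$ be the infimum of the times $t$ for which a bounded solution exists on $[t,T]$. Proposition \ref{local} gives $t_*<T$, and by uniqueness these solutions define a pair $(Y,Z)$ on $(t_*,T]$. Suppose that the two norms stay bounded. By \eqref{growth}, the right side of \eqref{MF} then converges almost surely as $t\downarrow t_*$. The limit is bounded, and it is $\cF_{t_*}$-measurable by right-continuity of the filtration. We thus have a bounded solution on $[t_*,T]$. If $t_*>0$, Proposition \ref{local} extends it further, which is impossible. Hence $t_*=0$.
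\end{proof}

\subsection{Global solution}

Fix $\beta\ge0$, $\gamma>0$, $\kappa\in[-\infty,\gamma]$ and an admissible function $h$.

\begin{assumption}\label{A2}
The generator satisfies
\begin{align}
\sgn(y)\,g(t,y,z,\nu,\mu)&\le\tfrac\gamma2|z|^2+\theta_t+\beta(|y|+\|\nu\|)+h(\|\mu\|),\label{G}\\
g(t,y,z,\nu,\mu)&\ge\tfrac\kappa2|z|^2-\theta_t-\beta(|y|+|z|+\|\nu\|)-h(\|\mu\|).\label{L}
\end{align}
For $\kappa=-\infty$, condition \eqref{L} is void.
\end{assumption}

The substitution $(Y,Z)\mapsto(-Y,-Z)$ turns \eqref{L} into the corresponding upper bound, so all results below hold for that bound too.

\begin{theorem}\label{main}
Let $\beta>0$. Equation \eqref{MF} has a bounded solution on $[0,T]$ for every pair $(\eta,g)$ satisfying Assumptions \ref{A1} and \ref{A2} if and only if one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\kappa<0$ and $\displaystyle\int_1^\infty\frac{dr}{r\,h(r)}=\infty$;
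\item $\kappa=0$ and $\displaystyle\int_1^\infty\frac{r\,dr}{h(r)^2}=\infty$;
\item $\kappa>0$ and $c_h<\kappa/4$.
\end{enumerate}
The bounded solution is then unique.
\end{theorem}

\begin{remark}
Theorem 3.5 of \cite{HHTW} is contained in (a) with $h$ constant. Theorem 3.8 there is contained in (c) with $h(r)=\gamma_0(1\vee r)^{1+\alpha}$, for which $c_h=0$. (We use the numbering of the arXiv version.)
\end{remark}

Necessity is proved in Section \ref{S4}.

\begin{proof}[Proof of sufficiency]
Let $(Y,Z)$ be a bounded solution on $[t,T]$ for each $t>t_*$. Put
\[
M(t)=\|Y\|_{\cS^\infty(t,T)},\qquad A(t)=\int_t^T\|Z_s\|_2^2\,ds,\qquad H(t)=\int_t^Th(\|Z_s\|_2)\,ds .
\]
By Theorem \ref{alt}, it suffices to bound $M$ and $A$ on $(t_*,T]$. Constants $C$ do not depend on $t$.

By \eqref{G}, Lemma \ref{apriori} applies on $[t,T]$ with $\vartheta_s=\theta_s+2\beta M(s)+h(\|Z_s\|_2)$. Thus
\begin{equation}\label{M1}
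M(t)\le K+H(t)+2\beta\int_t^TM(s)\,ds .
\end{equation}
Gronwall's inequality and the second bound of the lemma give
\begin{equation}\label{MA}
M(t)\le C(1+H(t)),\qquad A(t)\le e^{C(1+H(t))},
\end{equation}
where $C$ depends only on $K,\beta,\gamma,T$. So it is enough to bound $H$.

{\it Case} (a). This follows from \eqref{MA} and Lemma \ref{osgood}(a).

{\it Case} (b). Fix $t$, write $M,A,H$ for the values at $t$, and write $g_s$ for the generator along the solution. Apply It\^o's formula to $(M-Y_s)^2$. Since $0\le M-Y_s\le2M$, condition \eqref{L} gives
\[
A\le4M^2-2\E\int_t^T(M-Y_s)g_s\,ds\le4M^2+4M\big(K+2\beta TM+\beta\sqrt{TA}+H\big).
\]
Young's inequality and \eqref{MA} yield $A\le C(1+H)^2$, and Lemma \ref{osgood}(b) applies.

{\it Case} (c). Take expectations in \eqref{MF} and use \eqref{L}:
\[
\tfrac\kappa2A(t)\le\E Y_t+K+2\beta\int_t^TM(s)\,ds+\beta\sqrt{TA(t)}+H(t).
\]
We bound $\E Y_t$ by \eqref{M1} and obtain
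\[
\tfrac\kappa2A(t)\le2K+2H(t)+4\beta\int_t^TM(s)\,ds+\beta\sqrt{TA(t)} .
\]
Choose $c\in(c_h,\kappa/4)$. Then $H\le cA+C$, and hence $M\le C(1+A)$. Since $\kappa/2-2c>0$, Young's inequality gives $A(t)\le C+C\int_t^TA(s)\,ds$. By Gronwall's inequality $A$ is bounded, and so is $H$.
\end{proof}

\subsection{Global solution under additional structure}

We give three situations in which a solution exists beyond these thresholds, and we keep the notation $M,A,H$. The first extends \cite[Theorem 3.9]{HHTW} to quadratic growth in $\mu$ and linear growth in $(y,\nu)$.

\begin{proposition}\label{small}
Let Assumption \ref{A1} and \eqref{G} hold. If $h(1)$ is smaller than a positive constant depending only on $K,\beta,\gamma,T$, then \eqref{MF} has a unique bounded solution on $[0,T]$.
\end{proposition}

\begin{proof}
By \eqref{hprop} and \eqref{MA}, $H\le h(1)(T+e^{C(1+H)})$. If $h(1)(T+e^{2C})<1$, the continuous function $H$, which vanishes at $T$, never reaches $1$.
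\end{proof}

The second uses the deterministic shift of \cite[Proposition 3.11]{HHTW}. The deterministic term may now depend on $(y,\nu)$, and the remainder may be unbounded in $\mu$.

\begin{proposition}\label{shift}
Let Assumption \ref{A1} hold and let $\int_1^\infty\frac{dr}{rh(r)}=\infty$. Suppose that there is a deterministic measurable function $g_0(t,y,\nu,\mu)$, $\beta$-Lipschitz in $y$, such that
\[
|g_0(t,0,\nu,\mu)|\le\beta(1+\|\nu\|+\|\mu\|^2),\qquad|g-g_0|\le\theta_t+\tfrac\gamma2|z|^2+h(\|\mu\|).
\]
Then \eqref{MF} has a unique bounded solution on $[0,T]$.
\end{proposition}

\begin{proof}
On $(t_*,T]$, solve the ordinary equation $y_t=\int_t^Tg_0(s,y_s,\PP_{Y_s},\PP_{Z_s})\,ds$. Then $U=Y-y$ satisfies $U_T=\eta$ and $dU=-F\,dt+Z\,dW$, with
\[
|F_t|\le\theta_t+\beta|U_t|+\tfrac\gamma2|Z_t|^2+h(\|Z_t\|_2).
\]
The argument for case (a), applied to $U$, bounds $U$ and $A$. Hence $|y_t|\le C+2\beta\int_t^T|y_s|\,ds$. So $y$ is bounded, and therefore $Y$ is bounded.
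\end{proof}

The third shows that the endpoint $c_h=\kappa/4$ can be attained when $\beta=0$.

\begin{proposition}\label{endpoint}
Let Assumptions \ref{A1} and \ref{A2} hold with $\beta=0$, $\kappa>0$, and $\frac\kappa4r^2+h_0(r)$ in place of $h(r)$. Suppose that $h_0$ is admissible and $\int_1^\infty\frac{dr}{rh_0(r)}=\infty$. Then \eqref{MF} has a unique bounded solution on $[0,T]$.
\end{proposition}

\begin{proof}
Put $h_s=\frac\kappa4\|Z_s\|_2^2+h_0(\|Z_s\|_2)$ and $H_0(t)=\int_t^Th_0(\|Z_s\|_2)\,ds$. Then $H(t)=\int_t^Th_s\,ds=\frac\kappa4A(t)+H_0(t)$. By \eqref{M1} and \eqref{L},
\[
x_s:=K+H(s)-Y_s\ge0,\qquad R_s:=g_s-\tfrac\kappa2|Z_s|^2+\theta_s+h_s\ge0 .
\]
We have $dx=(R+\frac\kappa2|Z|^2-\theta-2h)\,ds-Z\,dW$. When we take expectations, the terms in $A$ cancel, and
\[
\E x_t+\E\int_t^TR_s\,ds\le2K+2H_0(t)=:L(t).
\]
By Jensen's inequality, $\E e^{-\kappa x_s}\ge e^{-\kappa L(t)}$ for $s\ge t$. The process $e^{-\kappa x}$ takes values in $(0,1]$ and has drift $\kappa e^{-\kappa x}(2h+\theta-R)$. It follows that
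\[
2\kappa H(t)e^{-\kappa L(t)}\le1+\kappa L(t).
\]
Thus $A\le e^{C(1+H_0)}$, and Lemma \ref{osgood}(a) bounds $H_0$. Then $A$, $H$ and $M$ are bounded.
\end{proof}

\section{Nonexistence of Global Solutions}\label{S4}

Write $\langle\mu\rangle=|\int z\,\mu(dz)|$. The following theorem completes the proof of Theorem \ref{main}.

\begin{theorem}\label{counter}
Let $\beta>0$, and suppose that none of {\rm(a), (b), (c)} in Theorem \ref{main} holds. Then there is a pair $(\eta,g)$ satisfying Assumptions \ref{A1} and \ref{A2} for which \eqref{MF} has no bounded solution on $[0,T]$. The generator is deterministic and depends only on $(t,y,z,\langle\mu\rangle)$. Moreover:
\begin{enumerate}[\rm(i)]
\item one can take $\beta=0$, unless $\kappa>0$ and $c_h=\kappa/4$;
\item if $\kappa\le0$, there is no square integrable solution either.
\end{enumerate}
\end{theorem}

In each case we construct $g$ and a pair $(Y,Z)$ on $(0,T]$ with two properties. The pair is a bounded solution on $[t,T]$ for every $t>0$, with $\eta:=Y_T$, and $\|Y_t\|_\infty\to\infty$ as $t\downarrow0$. The uniqueness in Theorem \ref{alt} then excludes a bounded solution on $[0,T]$.

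We may take $T$ as small as we wish. Indeed, an example on $(0,T_0]$ extends to $(T_0,T]$ by $g=\frac{\kappa^+}2|z|^2$ and $(Y,Z)=(Y_{T_0},0)$. Only the first coordinate of $W$ is used, so we write the proof for $d=1$.

\subsection{An auxiliary Gaussian process}

Let $\sigma$ and $k$ be positive continuous functions on $(0,T]$ such that $v:=\sigma^2/(2k)$ is nondecreasing. Define
\[
O_t=\int_0^t\exp\Big(-\int_s^tk(u)\,du\Big)\sigma(s)\,dW_s .
\]
This is a nondegenerate centered Gaussian variable, since
\begin{equation}\label{var}
0<\E O_t^2\le v(t)\int_0^t2k(s)\exp\Big(-2\int_s^tk(u)\,du\Big)ds\le v(t).
\end{equation}
The process $O$ is adapted. It has a continuous version on $(0,T]$, which satisfies $dO=-kO\,dt+\sigma\,dW$ there.

For $\kappa\ge0$ we use $X=O/\sqrt{1+O^2}$, which takes values in $(-1,1)$. It\^o's formula gives
\begin{equation}\label{X}
dX=-\big[k\psi_1(X)+\sigma^2\psi_2(X)\big]dt+\sigma(1-X^2)^{3/2}dW,
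\end{equation}
where $\psi_1(x)=x(1-x^2)$ and $\psi_2(x)=\frac32x(1-x^2)^2$. Both functions are bounded by $1$ on $[-1,1]$. By Jensen's inequality and \eqref{var},
\begin{equation}\label{mean}
\E(1-X_t^2)^{3/2}=\E(1+O_t^2)^{-3/2}\ge(1+v(t))^{-3/2}.
\end{equation}

Let $\pi(x)=(-1)\vee(x\wedge1)$. Each generator below contains a factor that is bounded by $1$ and Lipschitz in $y$, uniformly in $t$. Assumption \ref{A1}, with $\theta=h(0)$, then follows from \eqref{hprop} and the inequalities $\langle\mu\rangle\le\|\mu\|$ and $|\langle\mu\rangle-\langle\bar\mu\rangle|\le\cW_2(\mu,\bar\mu)$.

\subsection{Proof of Theorem \ref{counter}}

\noindent{\it Case 1: $\kappa<0$ and $\int_1^\infty\frac{dr}{rh(r)}<\infty$.}
We replace $\gamma$ by $\gamma\wedge|\kappa|$. For small $t>0$, define $m(t)$ by
\[
t=\int_{m(t)}^\infty\frac{dx}{h(e^{\gamma x/16}/2)} .
\]
The integral converges by hypothesis. The function $m$ is decreasing, and $m(0+)=\infty$. Take $T\le1/16$ with $m(T)\ge1$, and set
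\[
r=e^{\gamma m/16},\qquad D=h(r/2)=-m',\qquad\sigma=\frac rm,\qquad k=\frac{\gamma r^2}{2m}.
\]
Then $v=1/(\gamma m)$ is nondecreasing.

Let $\tau=\inf\{t\in(0,T]:|O_t|\ge1\}$, with $\inf\emptyset=\infty$. We claim that
\begin{equation}\label{tau}
\PP(\tau\le t)\le 8t/m(t)^2 .
\end{equation}
The function $w(x)=4((|x|-\frac12)^+)^2$ has a Lipschitz derivative, with $xw'(x)\ge0$ and $w''=8\cdot\mathbf 1_{\{|x|>1/2\}}$. Also $w(x)\le4x^2$, and $w(x)\ge1$ for $|x|\ge1$. By \eqref{var}, $\PP(|O_s|>\frac12)\le2e^{-\gamma m(s)/8}$. Apply It\^o's formula to $w(O)$ from time $u>0$ until $|O|\ge1$ or until time $t$. This gives
\[
\PP\Big(\sup_{[u,t]}|O|\ge1\Big)\le4v(u)+8\int_u^t\sigma(s)^2e^{-\gamma m(s)/8}ds=4v(u)+8\int_u^t\frac{ds}{m(s)^2}.
\]
Letting $u\downarrow0$ proves \eqref{tau}. In particular, $\tau>0$ almost surely and $\PP(\tau>T)\ge\frac12$.

In this case we put $X_t=O_{t\wedge\tau}\in[-1,1]$, and
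\[
Y_t=m(t)X_t,\qquad Z_t=r(t)\mathbf 1_{\{t<\tau\}} .
\]
Since $km=\frac\gamma2r^2$, we have
\begin{equation}\label{ex1}
dY=-X\big(\tfrac\gamma2|Z|^2+D\big)dt+Z\,dW .
\end{equation}
Also $\E Z_t\ge r(t)/2$, so $|Z_t|^2\le4(\E Z_t)^2$ and $D(t)\le h(\E Z_t)$. Hence $(Y,Z)$ solves the equation with generator
\[
g(t,y,z,\mu)=\pi\Big(\frac y{m(t)}\Big)\Big[\frac\gamma2\big(|z|^2\wedge4\langle\mu\rangle^2\big)+D(t)\wedge h(\langle\mu\rangle)\Big].
\]
This generator satisfies $|g|\le\frac\gamma2|z|^2+h(\|\mu\|)$, and thus Assumption \ref{A2}. Finally, $\PP(\tau\le t)\ge\PP(|O_t|\ge1)>0$, so $\|Y_t\|_\infty=m(t)\to\infty$.

\medskip
\noindent{\it Case 2: $\kappa=0$ and $\int_1^\infty\frac{r\,dr}{h(r)^2}<\infty$.}
The function $p(r)=12(q(r)+\sqrt r)$ is a continuous increasing bijection of $[0,\infty)$. Let $\chi$ be its inverse. Since $\chi(x)^{-2}=2\int_{\chi(x)}^\infty r^{-3}dr$, Fubini's theorem gives
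\[
\int_{p(1)}^\infty\frac{x\,dx}{\chi(x)^2}\le\int_1^\infty\frac{p(r)^2}{r^3}\,dr<\infty .
\]
So we can define $m(t)$ by $t=\int_{m(t)}^\infty\frac{x\,dx}{4\chi(x)^2}$, and again $m(0+)=\infty$. Take $T$ with $m(T)\ge1$, and set
\[
r=\chi(m),\qquad\sigma=\frac{2r}m,\qquad k=\sigma^2,\qquad D=3m\sigma^2 .
\]
Then $v=\frac12$ and $m'=-m\sigma^2$. Since $m\ge12q(r)$, we have $D=12r^2/m\le h(r)$.

With $X$ as in \eqref{X}, put $Y=mX$ and $Z=2r(1-X^2)^{3/2}$. Then
\[
dY=-D\,P(X)\,dt+Z\,dW,\qquad P(x):=\tfrac13\big(x+\psi_1(x)+\psi_2(x)\big),
\]
and $|P|\le1$ on $[-1,1]$. By \eqref{mean}, $\E Z_t\ge2(3/2)^{-3/2}r(t)\ge r(t)$, so $D(t)\le h(\E Z_t)$. Hence $(Y,Z)$ solves the equation with generator
\[
g(t,y,z,\mu)=P\big(\pi(y/m(t))\big)\,\big[D(t)\wedge h(\langle\mu\rangle)\big].
\]
This generator satisfies $|g|\le h(\|\mu\|)$, and thus Assumption \ref{A2}. As $O_t$ has full support, $\|Y_t\|_\infty=m(t)\to\infty$.

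In Cases 1 and 2 we have $|g|\le C(1+\|\mu\|^2)$. A square integrable solution would satisfy $Y_t=\E_t[\eta+\int_t^Tg_s\,ds]$ and would therefore be bounded. This proves (ii).

\medskip
\noindent{\it Case 3: $\kappa>0$ and $c_h\ge\kappa/4$.}
Set
\[
m(t)=\Big(\frac{\kappa t}{32}\Big)^{-8},\qquad r=m^{9/16},\qquad\sigma=\frac r{\sqrt m},\qquad k=\tfrac12\sigma^2m^{1/4}.
\]
Then $m'=-\frac\kappa4r^2$ and $v=m^{-1/4}$. Take $T$ with $m(T)\ge4$. With $X$ as in \eqref{X}, put
\[
Y=m+\sqrt m\,X,\qquad Z=r(1-X^2)^{3/2}.
\]
Note that $m/2\le Y\le2m$, so $\|Y_t\|_\infty\to\infty$. From \eqref{X} we get
\begin{equation}\label{ex3}
dY=-\big[\tfrac\kappa2|Z|^2+r^2P_t(X)\big]dt+Z\,dW,
\end{equation}
where
\[
P_t(x)=\frac\kappa4\big(1-2(1-x^2)^3\big)+\frac{\kappa x}{8\sqrt m}+\frac{\psi_1(x)}{2m^{1/4}}+\frac{\psi_2(x)}{\sqrt m}.
\]
On $[-1,1]$ we have $|P_t|\le c(t):=\frac\kappa4+(\kappa+2)m^{-1/4}$, and $P_t/c(t)$ is Lipschitz uniformly in $t$.

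Put $D=cr^2$. By \eqref{hprop} and \eqref{mean}, $h(\E Z_t)\ge c_hr^2(1-3m^{-1/4})$. Therefore
\begin{equation}\label{gap}
D(t)-h(\E Z_t)\le r^2\Big[\frac\kappa4-c_h+(\kappa+2+3c_h)m^{-1/4}\Big].
\end{equation}
If $c_h>\kappa/4$, the right side is negative on $(0,T]$ for small $T$. If $c_h=\kappa/4$, it equals a constant times $m^{7/8}$, which is at most $\beta m/2\le\beta|Y_t|$ for small $T$. In both situations $(Y,Z)$ solves the equation with generator
\[
g(t,y,z,\mu)=\frac\kappa2|z|^2+\frac1{c(t)}P_t\Big(\pi\Big(\frac{y-m(t)}{\sqrt{m(t)}}\Big)\Big)\Big[D(t)\wedge\big(h(\langle\mu\rangle)+\beta|y|\big)\Big].
\]
We have $|g-\frac\kappa2|z|^2|\le h(\|\mu\|)+\beta|y|$, so Assumption \ref{A2} holds. The constant $\beta$ was needed only when $c_h=\kappa/4$, which proves (i). \qed

\subsection{Two explicit equations}

If random coefficients are allowed, the dependence on $y$ can be removed from the examples.

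\begin{corollary}\label{explicit}
Let $d=1$ and $\lambda>0$.
\begin{enumerate}[\rm(i)]
\item There are a bounded $\eta$ and progressive processes $a,b$ with $|a|,|b|\le\lambda$ such that the equation with generator $a_t|Z_t|^2+b_t\E[Z_t]$ has no bounded solution on $[0,T]$.
\item The equation with generator $|Z_t|^2+b_t\E|Z_t|^2$ has a bounded solution on $[0,T]$ for all bounded $\eta$ and all progressive $b$ with $|b|\le\lambda$ if and only if $\lambda\le\frac12$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both generators satisfy Assumption \ref{A1}. For nonexistence it is therefore enough to show that one of the pairs constructed above solves the equation on $(0,T]$. As before, we may take $T$ small.

(i) Use Case 1 with $\gamma=2\lambda$ and $h(r)=\lambda(1\vee r)$. For small $T$ we have $D=\lambda r/2\le\lambda\E Z_t$. By \eqref{ex1}, we can take $a_t=\lambda X_t$ and $b_t=X_tD(t)/\E Z_t$.

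(ii) For $\lambda\le\frac12$, apply Proposition \ref{endpoint} with $\kappa=\gamma=2$ and $h_0=1$. For $\lambda>\frac12$, use Case 3 with $\kappa=2$ and $h(r)=\lambda(1\vee r)^2$. For small $T$, inequality \eqref{gap} gives $D(t)\le\lambda(\E Z_t)^2\le\lambda\E|Z_t|^2$. By \eqref{ex3}, we can take $b_t=r(t)^2P_t(X_t)/\E|Z_t|^2$.
\end{proof}

\begin{remark}
The generator in (i) satisfies \cite[Assumption 1]{HHTW}, is independent of $Y$ and its law, and is globally Lipschitz in the law of $Z$. So the local solution of \cite{HHTW} need not be global. Since $\lambda$ is arbitrary, the smallness required in \cite[Theorem 3.9]{HHTW} cannot be uniform in the size of the data. Part (ii) shows that the additive result \cite[Proposition 3.11]{HHTW} must be read with $g_2$ deterministic, as its proof requires.
\end{remark}

\section{Concluding Remark}\label{S5}

For scalar equations with bounded terminal values, Theorem \ref{main} decides global solvability for every admissible $h$ and every $\kappa$, endpoint included, when linear growth in $Y$ is allowed. The thresholds concern classes of generators. An individual equation can be solvable beyond them because of its structure, as in Proposition \ref{shift}. For $\beta=0$ the same characterization holds, except when $c_h=\kappa/4>0$. In that case Proposition \ref{endpoint} gives a sufficient condition, and we have not proved that it is necessary. Systems, jumps and unbounded terminal values, which are studied in \cite{JLS1,JLS2,TY,Zh}, are not treated here.

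\end{document}
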